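\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\HT}{\textup{HT}}
\newcommand{\RT}{\textup{RT}}
\newcommand{\RRT}{\textup{RRT}}
\newcommand{\um}{\overline{m}}
\newcommand{\lm}{\underline{m}}
\DeclareMathOperator{\subt}{Subt}

\title[Bounds for HT for sums of exactly $n$ elements]{Lower and upper
bounds for Hindman's Theorem for sums of exactly $n$ elements}
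\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let HT$^{=n}_k$ be Hindman's Theorem for $k$ colors and sums of exactly
$n$ elements. Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and
Westrick built a computable instance of HT$^{=2}_2$ whose solutions all
have DNC degree relative to $\emptyset'$, and did the same for every
addition-like operation. We strengthen this bound for addition and
subtraction: solutions can also be forced to derandomize any given
$\Delta^0_2$ real. Hence no $2$-random set solves all computable
instances, and the Rainbow Ramsey Theorem for pairs does not imply
HT$^{=2}_2$, even over WKL$_0$. For a suitable addition-like operation,
on the other hand, the DNC bound is exact.

We then show that the lower bound cannot keep growing with $n$, as it
does for Ramsey's Theorem. For all $n$ and $k$, every degree that is PA
relative to $\emptyset''$ computes a solution to every computable
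instance of HT$^{=n}_k$. In particular there is always a $\Delta^0_4$
solution. The proof combines ergodic theory with a low Scott set. These
results answer two questions of the above authors, and a third for all
$n \geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how hard it is to compute solutions to Hindman's
Theorem (HT) when the number of summands is fixed. We assume the basics
of computability theory, algorithmic randomness~\cite{DH}, and reverse
mathematics~\cite{Simpson}.

An instance of $\HT^{=n}_k$ is a coloring $c:\N\to k$. A solution is an
infinite $H$ such that all sums of $n$ distinct elements of $H$ have the
same color. For $f:[\N]^2\to\N$, the principle $\RT^f_k$ has the same
instances, and a solution is an infinite $H$ such that $c\circ f$ is
constant on $[H]^2$. Following~\cite{CDHJSW}, we call $f$
\emph{addition-like} if
\begin{enumerate}
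\item $f$ is computable,
\item for some computable $g$, we have $f(\{x,y\})>v$ whenever
$y>g(x,v)$, and
\item for some $b$, each map $y\mapsto f(\{x,y\})$ is at most
$b$-to-one.
\end{enumerate}
The main examples are addition and $\subt(\{x,y\})=|x-y|$. A function
$h$ is \emph{DNC relative to $X$} if $h(e)\neq\Phi^X_e(e)$ whenever the
latter is defined. A set or degree is DNC relative to $X$ if it computes
such a function.

Our starting point is the following result, which was proved using an
effective Lov\'asz Local Lemma.

\begin{thm}[Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and
Westrick~{\cite[Theorem 3.3]{CDHJSW}}]
\label{source}
For each addition-like $f$, some computable instance of $\RT^f_2$ has
only solutions that are DNC relative to $\emptyset'$.
\end{thm}

Its authors deduced that this instance has no $\Sigma^0_2$ solution, and
that $\HT^{=2}_2$ implies the Rainbow Ramsey Theorem $\RRT^2_2$. Among
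their questions were the following.
\begin{enumerate}
\item[(A)] Does every degree that is DNC relative to $\emptyset'$ solve
all computable instances of $\HT^{=2}_2$?
\item[(B)] Is $\HT^{=2}_2$ a consequence of $\RRT^2_2$?
\item[(C)] For $n\geq3$, does some computable instance of $\HT^{=n}_2$
lack $\Sigma^0_n$ solutions?
\end{enumerate}

Hirschfeldt and Reitzes~\cite{HR} later obtained the same DNC bound for a
thin set version of $\HT^{=2}$. Stronger lower bounds are known when the
solutions must satisfy an apartness condition~\cite{CKLZ}. For the full
HT, whose analysis began with Blass, Hirst, and Simpson~\cite{BHS},
Liao~\cite{Liao} built a computable instance with no $\Pi^0_3$ solution,
and Liu and Patey~\cite{LP} showed that solutions can avoid any
nonarithmetical cone. The standard upper bound for $\HT^{=n}_k$ comes
from Ramsey's Theorem $\RT^n_k$. By Jockusch~\cite{J}, computable
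instances of $\RT^n_k$ have $\Pi^0_n$ solutions but need not have
$\Sigma^0_n$ ones.

Our first result strengthens Theorem~\ref{source} for addition and
subtraction. Throughout, ``random'' means Martin-L\"of random.

\begin{thm}
\label{lower}
Let $\xi$ be a $\Delta^0_2$ real. There are computable colorings
$c_2:\N\to2$ and $c_3:\N\to3$ with the following properties, whether they
are viewed as instances of $\HT^{=n}$ for some $n\geq2$ or of
$\RT^{\subt}$.
\begin{enumerate}
\item If $H$ is a solution to $c_3$, then $H$ is DNC relative to
$\emptyset'$, and $\xi$ is not random relative to $H$.
\item If $H$ is a solution to $c_2$, then $H\oplus\emptyset'$ is DNC
relative to $\emptyset'$, and $\xi$ is not random relative to $H$.
\end{enumerate}
\end{thm}

So a degree that solves all computable instances of $\HT^{=2}_2$ must
derandomize every $\Delta^0_2$ real, besides being DNC relative to
$\emptyset'$. Almost every oracle has the latter property, and almost
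none has the former. This gives negative answers to (A) and (B). The
proof uses rotations of the circle in place of the Local Lemma. Some such
use of algebraic structure is unavoidable, by our second result.

\begin{thm}
\label{exact}
There is an addition-like $f$ such that, for each $k\geq2$, a degree
computes solutions to all computable instances of $\RT^f_k$ if and only
if it is DNC relative to $\emptyset'$.
\end{thm}

The natural extension of Theorem~\ref{source} to longer sums would be a
computable instance of $\HT^{=n}_2$ whose solutions are all DNC relative
to $\emptyset^{(n-1)}$. Our third result refutes this statement, and
answers (C) negatively, for every $n\geq4$ and any number of colors.

\begin{thm}
\label{upper}
Let $\mathbf d$ be PA relative to $\emptyset''$. For all $n\geq2$ and all
$k$, every computable instance of $\HT^{=n}_k$ has a
$\mathbf d$-computable solution.
\end{thm}

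We do not settle (C) for $n=3$, and we do not know whether $\emptyset''$
can be replaced by $\emptyset'$ in this theorem.

The proof of Theorem~\ref{upper} builds on the Density Finite Sums
Theorem of Kra, Moreira, Richter, and Robertson~\cite{KMRR}. They
introduced \emph{progressive measures}, which guide the construction of a
solution one element at a time. They verified this property using
uniformity seminorms and multiple recurrence, and so do we. Their measure
is defined from the position of the coloring in a pronilfactor, which is
obtained noneffectively. Ours comes from taking two successive limit
points of explicit averages, whatever $n$ and $k$ may be. The new point
is that it suffices to keep track of the nilsequences whose parameters
lie in one low Scott set.

\section{Colorings by rotations}

Let $\T=\R/\Z$. For $F\subseteq\N$ and a real $\alpha$, let
$F\alpha=\{x\alpha \bmod 1: x\in F\}$. Call a subset of $\T$
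\emph{narrow} if it misses an open arc of length $\frac13$.

\begin{lem}
\label{rotation}
Let $d\in\{1,2\}$, and let $\alpha_0,\alpha_1,\ldots$ be a bounded
computable sequence in $\mathbb Q^d$. There is a computable $c:\N\to d+1$
with the following property. If $H$ solves $c$ as an instance of
$\HT^{=n}$ with $n\geq2$, or of $\RT^{\subt}$, then there are a cofinite
subset $H_0$ of $H$ and a limit point $\alpha$ of the sequence such that
$H_0\beta$ is narrow for each coordinate $\beta$ of $\alpha$.
\end{lem}

\begin{proof}
For $j\leq d$, let $A_j$ be the arc $[\frac j{d+1},\frac{j+1}{d+1})$. Let
$t(N)=\lfloor\sqrt N\rfloor$, and let $c(N)$ be the least $j$ such that
no coordinate of $N\alpha_{t(N)}$ lies in $A_j$.

Suppose that the sums of $n$ distinct elements of $H$ all have color $j$.
Let $s$ be the sum of the $n-2$ least elements of $H$, let $H_1$ consist
of the other elements, and let $Z=H_1+s$. For each $x\in H_1$, we have
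$c(z+x)=j$ for almost all $z\in Z$.

Thin out $Z$ so that the distance from $z\in Z$ to the least square above
$z$ is either constant or tends to infinity. In both cases there is an
$x_0$ such that, for each $x\geq x_0$, we have $t(z+x)=t(z+x_0)$ for
almost all $z\in Z$. Thin out $Z$ again so that $\alpha_{t(z+x_0)}$
converges to some $\alpha$, and $z\alpha_{t(z+x_0)}$ converges to some
$\theta\in\T^d$. Let $H_0=H_1\setminus[0,x_0)$. For $x\in H_0$, no
coordinate of $\theta+x\alpha$ lies in the interior of $A_j$, as
required.

For differences, argue in the same way with $Z=H$, with $z-x$ in place of
$z+x$, and with the greatest square not exceeding $z$.
\end{proof}

\begin{lem}
\label{moment}
There is a constant $C$ such that, for each nonempty finite
$F\subseteq\N$, the set of $\beta\in\T$ for which $F\beta$ misses an arc
of length $\frac14$ has measure at most $C/|F|$.
\end{lem}

\begin{proof}
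Fix a real trigonometric polynomial $p$ with positive mean such that
$p\leq0$ outside $(-\frac18,\frac18)$. If $F\beta$ misses the arc of
length $\frac14$ centered at $\theta$, then
$\sum_{x\in F}p(x\beta-\theta)\leq0$. Hence
$|\sum_{x\in F}e^{2\pi ihx\beta}|\geq\eta|F|$ for some $h$ with
$1\leq h\leq\deg p$, where $\eta>0$ depends only on $p$. The square of
this absolute value has integral $|F|$, so Chebyshev's inequality gives
the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\xi_t\to\xi$ be a computable sequence of rationals. The construction
has a parameter $\ell(e)=\lim_t\ell_t(e)$. For part (1), let
$\ell_t(e)=0$. For part (2), let $\ell_t(e)$ be the last stage $s\leq t$
at which a number below $e$ enters $\emptyset'$, or $0$ if there is no
such stage.

Fix a computable array of finite sets $E_{e,t}$ such that, if
$\Phi^{\emptyset'}_e(e)$ is defined, then it is the canonical index of
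$E_{e,t}$ for almost all $t$. Call a set \emph{lacunary} if each of its
elements is more than $10^4$ times the preceding one. Say that $e<t$ is
\emph{active} at stage $t$ if $E_{e,t}$ is lacunary, has $4e+4$ elements,
and has minimum greater than $\ell_t(e)$.

At stage $t$, go through the active $e$ in increasing order. For each,
choose four elements of $E_{e,t}$, none within a factor of $100$ of a
number already chosen at this stage. This is possible because at most
$4e$ numbers have been chosen, and each rules out at most one element of
$E_{e,t}$. Give these four elements the \emph{targets}
$0,\frac14,\frac12,\frac34$. Let $x_1<\cdots<x_r$ be all the numbers
chosen at stage $t$, so that $x_{i+1}>100x_i$. Define
$$
\alpha_t=\xi_t+\sum_{i=1}^r\frac{j_i}{100x_i},
$$
where the $j_i\in\{0,\ldots,99\}$ are picked in turn so that
$x_i(\xi_t+\sum_{i'\leq i}j_{i'}/(100x_{i'}))$ is within $\frac1{200}$ of
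the target of $x_i$, modulo $1$. The sequence $(\alpha_t)$ is bounded and
computable. The terms with $i'>i$ change $x_i\alpha_t$ by less than
$\frac1{99}$, so $x_i\alpha_t$ is within $\frac1{50}$ of its target.
Therefore:
\begin{equation}
\label{spread}
\text{if $e$ is active at $t$, each point of $\T$ is within
$\tfrac18+\tfrac1{50}$ of $E_{e,t}\alpha_t$.}
\end{equation}

Obtain $c_3$ by applying Lemma~\ref{rotation} to $(\alpha_t,\xi_t)$ with
the first choice of $\ell$. Obtain $c_2$ by applying it to $\alpha_t$
with the second choice. Let $H$ be a solution to either coloring, and let
$H_0$ be as in the lemma. Then $H_0\alpha$ is narrow for some limit point
$\alpha$ of $(\alpha_t)$.

Using $H\oplus\ell$, compute the canonical index $h(e)$ of a lacunary set
$E\subseteq H_0$ with $4e+4$ elements, all greater than $\ell(e)$.
Suppose that $h(e)=\Phi^{\emptyset'}_e(e)$. Then for almost all $t$, the
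number $e$ is active and $E_{e,t}=E$. By~\eqref{spread}, each point of
$\T$ is within $\frac18+\frac1{50}<\frac16$ of $E\alpha$, which
contradicts narrowness. So $h$ is DNC relative to $\emptyset'$. This
proves the first assertion of each part.

We turn to randomness. Using $H$, compute numbers $1=M_0<M_1<\cdots$ and
finite sets $F_j\subseteq H_0$ with
$$
|F_j|\geq2^j\cdot100\cdot M_j! \qquad\text{and}\qquad
M_{j+1}\geq100\max F_j.
$$
Let $\Gamma_j$ be the set of integer multiples of $1/(100\cdot M_j!)$.
Let $V_j$ be the set of $\beta\in\T$ such that, for some
$\gamma\in\Gamma_j$, the set $F_j(\beta+\gamma)$ misses a closed arc of
length $\frac14$. The $V_j$ are uniformly $\Sigma^0_1$ relative to $H$,
and $V_j$ has measure at most $C2^{-j}$ by Lemma~\ref{moment}. So they
form a Solovay test relative to $H$. In part (1), the set $H_0\xi$ is
narrow, so $\xi$ lies in every $V_j$ and we are done.

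In part (2), we may assume that $H$ does not compute $\emptyset'$, since
otherwise it computes $\xi$. Then $\ell(e)>M_{5e+1}$ for infinitely many
$e$. Fix such an $e$. At each sufficiently large stage $t$, all chosen
numbers up to $M_{5e+1}$ are chosen for indices below $e$, so there are
at most $4e$ of them. Hence, for some $j\in[e,5e]$, no chosen number lies
in $(M_j,M_{j+1}]$. For this $j$, the difference $\alpha_t-\xi_t$ is
within $2/M_{j+1}$ of $\Gamma_j$.

Passing to the limit along a subsequence, we obtain $j\in[e,5e]$ and
$\gamma\in\Gamma_j$ with $|\alpha-\xi-\gamma|\leq2/M_{j+1}$. Each point
of $F_j(\xi+\gamma)$ is then within $\frac1{50}$ of the narrow set
$F_j\alpha$. As $\frac13-\frac2{50}>\frac14$, we have $\xi\in V_j$. Thus
$\xi$ lies in infinitely many $V_j$, and is not random relative to $H$.
\end{proof}

\begin{cor}
\label{norandom}
There is a computable instance of $\HT^{=2}_2$ with no $\Sigma^0_2$
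solution and no solution computable from a $2$-random set. In particular,
some degree that is DNC relative to $\emptyset'$ computes no solution to
it.
\end{cor}

\begin{proof}
Take $c_2$ with $\xi$ equal to Chaitin's $\Omega$. A $\Sigma^0_2$
solution would have an infinite $\emptyset'$-computable subset, which
would be a solution violating Theorem~\ref{lower}(2). If $R$ is
$2$-random, then $\Omega$ is random relative to $R$ by van Lambalgen's
Theorem, so $R$ computes no solution. But $R$ is DNC relative to
$\emptyset'$, by a theorem of Ku\v cera (see~\cite{DH}).
\end{proof}

\section{An addition-like function for which the DNC bound is exact}

We now replace the translations $y\mapsto x+y$ by random permutations.
The last step of the argument follows Miller's proof that DNC functions
relative to $\emptyset'$ solve $\RRT^2_2$ (see~\cite{P}).

\begin{lem}
\label{perms}
For each $m$ and each sufficiently large finite set $B$, there are
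permutations $\pi_x$ of $B$, for $x<m$, with the following properties.
\begin{enumerate}
\item For each $y\in B$, the map $x\mapsto\pi_x(y)$ is at most
two-to-one.
\item For each integer $q\geq1$ and all $A,C\subseteq B$ of size at least
$|B|/q$, there are fewer than $16q^2$ many $x$ with
$|C\cap\pi_x^{-1}(A)|<|B|/(2q^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=|B|$, and choose the $\pi_x$ uniformly and independently. Then (1)
fails with probability at most $m^3/L$. For fixed $q$, $A$, $C$, and $x$,
the variable $|C\cap\pi_x^{-1}(A)|$ is hypergeometric with mean at least
$L/q^2$. By the Chernoff bound~\cite[Theorem 2.10]{JLR}, it is less than
$L/(2q^2)$ with probability at most $e^{-L/(8q^2)}$. So this happens for
$16q^2$ given values of $x$ with probability at most $e^{-2L}$. Only
$q\leq m$ matters, so (2) fails with probability at most
$m2^m4^Le^{-2L}$. Both bounds tend to $0$ as $L\to\infty$.
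\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By exhaustive search, split $\N$ computably into consecutive finite
intervals $B_0,B_1,\ldots$, and find permutations $\pi_{r,x}$ of $B_r$
for $x<\min B_r$ as in Lemma~\ref{perms}. For $x<y$ with $y\in B_r$, let
$$
f(\{x,y\})=\begin{cases}
2\pi_{r,x}(y) & \text{if } x<\min B_r,\\
2\langle x,y\rangle+1 & \text{otherwise.}
\end{cases}
$$
If $y$ lies in a later interval than both $x$ and $v$, then
$f(\{x,y\})>v$. Each map $y\mapsto f(\{x,y\})$ takes each odd value at
most once. It takes each even value at most once above $x$ and at most
twice below $x$. So $f$ is addition-like, and one direction of the
theorem follows from Theorem~\ref{source}.

For the other, let $h$ be DNC relative to $\emptyset'$. Given $K$ and an
index for a $\emptyset'$-c.e.\ set $S$ with $|S|<K$, we can use $h$ to
find a number outside $S$. Indeed, identify $\N$ with $\N^K$, and let
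$e_i$ be such that $\Phi^{\emptyset'}_{e_i}(e_i)$ is the $i$th coordinate
of the $i$th element enumerated into $S$, if there is one. Then
$(h(e_1),\ldots,h(e_K))\notin S$.

Now let $c:\N\to k$ be computable. Fix a color $j$ such that the set
$A_r=\{v\in B_r:c(2v)=j\}$ has size at least $|B_r|/k$ for infinitely
many $r$, and let $R$ be the set of these $r$. For a finite set $F$ lying
below $B_r$, let
$$
C_r(F)=\{y\in B_r:\pi_{r,x}(y)\in A_r\text{ for all }x\in F\}.
$$
Let $q_0=k$ and $q_{i+1}=2q_i^2$. Call $F$ \emph{good} if
$|C_r(F)|\geq|B_r|/q_{|F|}$ for infinitely many $r\in R$. This is a
$\Pi^0_2$ property, and $\emptyset$ is good.

Suppose that $F$ is good. Then there are fewer than $16q_{|F|}^2$ numbers
$x\notin F$ for which $F\cup\{x\}$ is not good. Otherwise that many of
them would violate Lemma~\ref{perms}(2), with $A=A_r$ and $C=C_r(F)$, at
any sufficiently large $r$ witnessing that $F$ is good. These numbers
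form a $\emptyset'$-c.e.\ set, uniformly in $F$. The set
$\bigcup_rC_r(F)$ is infinite and uniformly computable, so $h$ can find
an $x$ in it such that $F\cup\{x\}$ is good. Repeating this step yields
an infinite $h$-computable set on whose pairs $c\circ f$ has constant
value $j$.
\end{proof}

\section{Nilsequences and their effective presentation}

This section collects the tools needed for Theorem~\ref{upper}. We write
$[N]=\{1,\ldots,N\}$ and use $\E$ for averages. For a bounded real
sequence $h$, let $\um(h)$ and $\lm(h)$ be the upper and lower limits of
$\E_{t\in I}h(t)$ over intervals $I\subseteq\N$ as $|I|\to\infty$. When
they agree, we write $m(h)$ for their common value.

A \emph{nilmanifold} is a quotient $Z=G/\Gamma$ of a nilpotent Lie group
by a discrete cocompact subgroup. Together with translation by some
$g\in G$, it is a \emph{nilsystem}. By a \emph{nilsequence} on $\Z^d$ we
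mean a function $t\mapsto F(\eta(t)z)$, where $\eta:\Z^d\to G$ is a
homomorphism, $z\in Z$, and $F:Z\to\R$ is continuous. (These are often
called basic nilsequences.) Unless we say otherwise, $d=1$. A continuous
function of finitely many nilsequences is a nilsequence. So is a
pointwise limit of shifts of a single nilsequence, because $Z$ is
compact.

Orbits are uniformly distributed in their closures, which gives the
following.

\begin{thm}[Leibman~\cite{L1}; see also~{\cite[Section 1]{L2}}]
\label{equi}
The averages of a nilsequence on $\Z^d$ over products of $d$ intervals
converge as the least side length tends to infinity, uniformly in the
position of the intervals. If the nilsequence is nonnegative and not
identically zero, the limit is positive.
\end{thm}

The next lemma is a case of~\cite[Theorem 0.5]{L2}. We include a short
proof.

\begin{lem}[Leibman]
\label{integral}
Let $(Z,g)$ be a nilsystem, let $F:Z\to\R$ be continuous, and let $\rho$
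be a finite Borel measure on $Z$. Let $h(t)=\int F(g^tz)\,d\rho(z)$. For
each $\eps>0$ there is a nilsequence $\psi$ with $\um(|h-\psi|)<\eps$.
\end{lem}

\begin{proof}
Let $h_z(t)=F(g^tz)$. By Theorem~\ref{equi} and dominated convergence,
$\langle u,v\rangle=m(uv)$ is defined on the span of $h$ and the
nilsequences, and $\langle u,h\rangle=\int\langle u,h_z\rangle\,d\rho(z)$.
Choose nilsequences $\psi_i$ whose distances from $h$ in the associated
seminorm tend to the infimum of all such distances. Then
$\langle h-\psi_i,\psi\rangle\to0$ uniformly over nilsequences $\psi$ of
bounded seminorm. Hence
$$
\langle h-\psi_i,h-\psi_i\rangle=
\int\langle h-\psi_i,h_z\rangle\,d\rho(z)-\langle h-\psi_i,\psi_i\rangle
\to0,
$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $T$ be an invertible ergodic transformation of a standard probability
space with measure $\mu$. For a bounded real function $r$ and
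$\mathbf L=(L_0,\ldots,L_{n-1})$, put
\begin{equation}
\label{boxdef}
R_{r,\mathbf L}(x)=\E_{s^0,s^1\in[L_0]\times\cdots\times[L_{n-1}]}
\prod_{\sigma\in\{0,1\}^n}
r\bigl(T^{s_0^{\sigma_0}+\cdots+s_{n-1}^{\sigma_{n-1}}}x\bigr).
\end{equation}
This function is nonnegative. The Host--Kra seminorm of $r$ is given by
$$
\|r\|_{U^n}^{2^n}=\lim_{L_{n-1}\to\infty}\cdots\lim_{L_0\to\infty}
\int R_{r,\mathbf L}\,d\mu.
$$
It is at most the $L^{2^n}$ norm of $r$. The structure theorem
of~\cite{HK} provides a factor $\mathcal Z$, an inverse limit of
nilsystems, such that $\|r-\E(r\mid\mathcal Z)\|_{U^n}=0$ for all bounded
$r$. We use it in the following form.

\begin{thm}[Host and Kra~\cite{HK}]
\label{hk}
Let $n\geq2$ and $\eps>0$. Given finitely many measurable functions $f_l$
with values in $[0,1]$, there are a nilsystem $(Z,g)$, a measurable map
$\pi$ into $Z$ with $\pi(Tx)=g\pi(x)$ almost everywhere, and continuous
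$F_l:Z\to[0,1]$ such that $\|f_l-F_l\circ\pi\|_{U^n}<\eps$ for all $l$.
\end{thm}

We also need the counting form of Szemer\'edi's Theorem.

\begin{thm}[Szemer\'edi~\cite{Sz}, with the averaging argument of
Varnavides~\cite{V}]
\label{sz}
For all $p$ and $\delta>0$ there is a $\kappa>0$ such that, if
$d:\Z\to[0,1]$ vanishes outside $[N]$ and $\sum_zd(z)\geq\delta N$, then
$\sum_{z,u\in\Z}\prod_{j=0}^pd(z+ju)\geq\kappa N^2$.
\end{thm}

Finally, we need nilsequences to come in computable families.

\begin{lem}
\label{list}
There is a uniformly computable sequence of functions
$\Psi_e:\R^{d_e}\times\Z\to[0,1]$ such that each $\Psi_e(p,\cdot)$ is a
nilsequence, and every $[0,1]$-valued nilsequence is a uniform limit of
sequences of this form.
\end{lem}

\begin{proof}
Every nilsequence can be represented with $G$ connected and simply
connected (see~\cite[Sections 1 and 2]{L2}). Mal'cev
coordinates~\cite{M} then identify $G$ with some $\R^d$ and $\Gamma$ with
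$\Z^d$. The identity is $0$, and the group law has the form
$$
(uv)_i=u_i+v_i+P_i(u_1,\ldots,u_{i-1},v_1,\ldots,v_{i-1}),
$$
where the $P_i$ are rational polynomials taking integer values at
integers. Conversely, any group law of this form is nilpotent and has
$\Z^d$ as a cocompact subgroup. We can decide whether a tuple of
polynomials defines such a law, so we can list these laws effectively.

For each law and each compactly supported rational piecewise linear
$\phi:\R^d\to\R$, the sum $\sum_{\gamma\in\Z^d}\phi(x\gamma)$ defines a
continuous function on $G/\Gamma$. It is computable from $x$, since the
form of the law lets us bound the $\gamma$ that contribute. These
functions are uniformly dense in $C(G/\Gamma)$, by a partition of unity
argument. Let $F$ range over their truncations to $[0,1]$, and list the
functions $((g,x),t)\mapsto F(g^tx\Gamma)$.
\end{proof}

A \emph{Scott set} is a nonempty family $\mathcal S$ of sets that is
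closed under join and Turing reducibility and meets every nonempty class
that is $\Pi^0_1$ relative to a member of $\mathcal S$. Fix a low set $P$
whose columns form a Scott set $\mathcal S$ (see~\cite{JS}
and~\cite[Section VIII.2]{Simpson}). Let
$$
\psi_0,\psi_1,\ldots
$$
be a uniformly $P$-computable list of all $\Psi_e(p,\cdot)$ such that the
coordinates of $p$ have binary expansions in $\mathcal S$.

\section{The effective content of HT$^{=n}_k$}

In this section we prove Theorem~\ref{upper}. Fix $n\geq2$ and a
computable $c:\N\to k$.

Let $\X$ be the compact space $(k\times[0,1]^\N)^\Z$. We write its points
as $x(t)=(x^*(t),x^0(t),x^1(t),\ldots)$, and let $(Tx)(t)=x(t+1)$. Define
$a\in\X$ by
$$
a^*(t)=c(|t|)\qquad\text{and}\qquad a^j(t)=\psi_j(t).
$$
A \emph{pattern set} is a clopen subset of $\X$ given by a condition on
finitely many of the values $x^*(t)$. A \emph{box} is a product
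$B=U_1\times\cdots\times U_n$ of pattern sets. For $y\in\N$, let
$$
B_y=(U_1\cap T^{-y}U_2)\times\cdots\times(U_{n-1}\cap T^{-y}U_n)\times U_n.
$$
The next definition and lemma are adapted
from~\cite[Sections 2 and 3]{KMRR}.

\begin{defn}
A probability measure $\lambda$ on $\X^n$ is \emph{progressive} if, for
each box $B=U_1\times\cdots\times U_n$ with $\lambda(B)>0$, there are
infinitely many $y\in\N$ such that $T^ya\in U_1$ and $\lambda(B_y)>0$.
\end{defn}

\begin{lem}
\label{build}
If $\lambda$ is progressive, then any oracle that computes the reals
$\lambda(B)$, uniformly in the box $B$, computes a solution to $c$.
\end{lem}

\begin{proof}
Fix a color $j$ such that $\X^{n-1}\times\{x:x^*(0)=j\}$ has positive
measure. For finite $F\subseteq\N$ and $0\leq l\leq n$, let
$$
U_l(F)=\Bigl\{x: x^*\Bigl(\sum S\Bigr)=j\text{ for all $S\subseteq F$ with }
|S|=n-l\Bigr\},
$$
and let $B(F)=U_1(F)\times\cdots\times U_n(F)$. If $y\notin F$ and $l<n$,
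then $U_l(F\cup\{y\})=U_l(F)\cap T^{-y}U_{l+1}(F)$. In particular,
$B(F\cup\{y\})=B(F)_y$.

We maintain the conditions $a\in U_0(F)$ and $\lambda(B(F))>0$, which
hold for $F=\emptyset$. Given such an $F$, search for a $y$ above $F$
with $T^ya\in U_1(F)$ and $\lambda(B(F)_y)>0$. The search succeeds
because $\lambda$ is progressive, and $F\cup\{y\}$ again satisfies both
conditions. The first condition says that all sums of $n$ distinct
elements of $F$ have color $j$.
\end{proof}

We now define the measures that we will use. Let $\X_0$ be the set of
limit points of the sequence $(T^ta)_{t\in\N}$. It is closed and
$T\X_0=\X_0$. An \emph{invariant measure} will mean a $T$-invariant Borel
probability measure on $\X_0$. For a function $\phi$ on $\X$, write
$\hat\phi(t)=\phi(T^ta)$.

Let $\A$ be the least set of functions on $\X$ that contains the rational
constants and the maps $x\mapsto x^j(t)$ for $j\in\N$ and $t\in\Z$, and
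is closed under sums, products, and maxima. For $\phi\in\A$, the sequence
$\hat\phi$ is a nilsequence, and it is computable from a member of
$\mathcal S$.

If $\phi$ is continuous and $x\in\X_0$, then $\E_{t\in[L]}\phi(T^tx)$ is
a limit of averages of $\hat\phi$ over intervals of length $L$ in $\N$.
Integrating, we see that every invariant measure $\mu$ satisfies
\begin{equation}
\label{means}
\lm(\hat\phi)\leq\int\phi\,d\mu\leq\um(\hat\phi).
\end{equation}
In particular, $\int\phi\,d\mu=m(\hat\phi)$ for $\phi\in\A$.

For $i\geq1$, use $P$ to find rationals $q_{i,j,t}$ within $1/(2i)$ of
$\psi_j(t)$, and let
$$
w_i(x)=\max\Bigl(0,\ \frac1i-\max_{j,|t|\leq i}|x^j(t)-q_{i,j,t}|\Bigr).
$$
Then $w_i\in\A$ and $w_i(a)>0$, so $m_i=m(\hat w_i)$ is positive by
Theorem~\ref{equi}. For each $\phi\in\A$ and each $y$,
\begin{equation}
\label{anchor}
\sup\{|\phi(T^yx)-\hat\phi(y)|:w_i(x)>0\}\to0\quad\text{as }i\to\infty.
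\end{equation}

Using $P'\equiv_T\emptyset'$, find an $N_i\geq i$ and a rational $q>0$
such that the average of $\hat w_i$ over every interval of length $N_i$
in $\N$ lies in $[q,2q]$. These exist by Theorem~\ref{equi}. Since
$q\leq m_i$, for each $x\in\X_0$ the average of $w_i(T^tx)$ over any
$N_i$ consecutive values of $t$ is at most $2m_i$.

Given an invariant measure $\mu$, choose $x$ according to the probability
measure $w_i\,d\mu/m_i$, and independently choose $z$ uniformly from
$[N_i]$. Write $\E^i$ for expectation with respect to $(x,z)$, and let
$$
\lambda_i^\mu\ \text{ be the distribution of }\
(T^zx,T^{2z}x,\ldots,T^{nz}x).
$$
For Borel $\phi\geq0$, $l\geq1$, and $y\in\Z$, we have
\begin{equation}
\label{marginal}
\E^i\phi(T^{lz+y}x)=
\frac1{m_i}\int\phi(T^yx)\,\E_{z\in[N_i]}w_i(T^{-lz}x)\,d\mu
\leq2l\int\phi\,d\mu,
\end{equation}
because
$\sum_{z\in[N_i]}w_i(T^{-lz}x)\leq\sum_{t\in[lN_i]}w_i(T^{-t}x)\leq2lN_im_i$.

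\begin{prop}
\label{progressive}
For every invariant measure $\mu$, every weak$^*$ limit point of the
sequence $(\lambda_i^\mu)_i$ is progressive.
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{upper}]
The limit points of an $X$-computable sequence in $[0,1]^\N$ form a
nonempty class that is $\Pi^0_1$ relative to $X'$. Indeed, its complement
is the union of the basic open sets that the sequence visits only
finitely often. We use this fact twice.

Let $\mathcal C$ be defined like $\A$, but with the indicators of pattern
sets as additional generators. Represent a measure on $\X$ by the
integrals of the members of $\mathcal C$, computably rescaled to lie in
$[0,1]$. The measures $\E_{t\in[N]}\delta_{T^ta}$ form a $P$-computable
sequence, and each of its limit points is an invariant measure. By the
Low Basis Theorem~\cite{JS} relative to $\emptyset'$, one such limit
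point $\mu$ is computable from a set $D\geq_T\emptyset'$ with
$D'\equiv_T\emptyset''$.

The reals $\lambda^\mu_i(B)$ are $D$-computable, uniformly in $i$ and the
box $B$. Since $\mathbf d$ is PA relative to $D'$, it computes a limit
point of the sequence of vectors $(\lambda_i^\mu(B))_B$. By compactness,
this limit point is $(\lambda(B))_B$ for some weak$^*$ limit point
$\lambda$ of $(\lambda_i^\mu)_i$. Now apply
Proposition~\ref{progressive} and Lemma~\ref{build}.
\end{proof}

For the next three lemmas, fix an \emph{ergodic} invariant measure $\mu$,
a box $B=U_1\times\cdots\times U_n$, and a subsequence along which
$\lambda^\mu_i$ converges to some $\lambda$. Limits in $i$ are taken
along this subsequence. Let $f_l$ be the indicator of $U_l$, and put
$$
b(x,z)=\prod_{l=1}^nf_l(T^{lz}x),\qquad
\Pi(x,y,z)=\prod_{j=1}^{n-1}f_{j+1}(T^{jz+y}x),\qquad
G(y)=\lambda(B_y).
$$
Then $\lambda_i^\mu(B_y)=\E^i\,b(x,z)\Pi(x,y,z)$, and this tends to
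$G(y)$.

\begin{lem}
\label{replace}
For each $\eps>0$ there are a nilsystem $(Z,g)$, a map $\pi$ as in
Theorem~\ref{hk}, continuous $F_2,\ldots,F_n:Z\to[0,1]$, and an $M$ such
that the following holds. Let
$\widetilde\Pi(x,y,z)=\prod_{j=1}^{n-1}F_{j+1}(g^{jz+y}\pi(x))$. Then
$$
\bigl|\E^i\,\E_{y\in I}\,u(x,y)\,b(x,z)\,(\Pi-\widetilde\Pi)(x,y,z)\bigr|
\leq\eps
$$
for all $i\geq M$, all intervals $I$ with $|I|\geq M$, and all Borel
$u:\X\times\Z\to[-1,1]$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{hk} to $f_2,\ldots,f_n$ with a small error $\eta$.
Replacing one factor at a time, we write the average in question as a sum
of $n-1$ terms of the form
\begin{equation}
\label{term}
\E^i\,\E_{y\in I}\,u(x,y)\,b(x,z)\prod_{j=1}^{n-1}h_j(T^{jz+y}x).
\end{equation}
Here $|h_j|\leq1$ for all $j$, and one of the functions, say $r=h_l$, has
$\|r\|_{U^n}<\eta$. Fix $\mathbf L$, with each $L_j$ divisible by $n!$,
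such that $\int R_{r,\mathbf L}\,d\mu<\eta^{2^n}$.

Define directions $e_0,\ldots,e_{n-1}$ in the $(y,z)$-plane by
$e_l=(1,0)$ and $e_j=\operatorname{sgn}(l-j)\cdot(-j,1)$ for $j\neq l$. A
step in direction $e_j$ increases $lz+y$ by an integer $d_j\in[n]$. Each
factor in~\eqref{term} other than $r$ is constant in one of these
directions: $u$ in direction $e_0$, the factor $b$ in direction $e_l$,
and $h_j(T^{jz+y}x)$ in direction $e_j$.

Replace $(y,z)$ by $(y,z)+\sum_jt_je_j$, and average over
$t_j\in[L_j/d_j]$. Since $|I|,N_i\geq M$, this changes~\eqref{term} by
$O(1/M)$, with a constant depending only on $n$ and $\mathbf L$. Now fix
$x$, $y$, and $z$, put $x'=T^{lz+y}x$, and substitute $s_j=d_jt_j$. The
average over the $t_j$ becomes
$$
d_0\cdots d_{n-1}\;\E_{s\in[L_0]\times\cdots\times[L_{n-1}]}\,
r(T^{s_0+\cdots+s_{n-1}}x')\prod_{j=0}^{n-1}v_j(s),
$$
where $|v_j|\leq1$ and $v_j$ does not depend on $s_j$. (We set $v_j(s)=0$
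unless $d_{j'}$ divides $s_{j'}$ for all $j'\neq j$. As $n\geq2$, this
enforces all the divisibility conditions.)

Applying the Cauchy--Schwarz inequality once in each variable removes the
$v_j$ and bounds the absolute value of this expression by
$n^nR_{r,\mathbf L}(x')^{1/2^n}$. By~\eqref{marginal} and Jensen's
inequality, \eqref{term} is therefore at most $2n^{n+1}\eta+O(1/M)$ in
absolute value. Take $\eta$ small and then $M$ large.
\end{proof}

\begin{lem}
\label{nil}
For each $\eps>0$ there are $e$ and $p$ such that
$\um(|G-\Psi_e(p,\cdot)|)<\eps$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{replace} with $\eps/2$. Let $\rho_i$ be the measure on
$Z^{n-1}$ given by
$\int F\,d\rho_i=\E^i\,b(x,z)F(g^z\pi(x),\ldots,g^{(n-1)z}\pi(x))$, and
let
$$
\widetilde G_i(y)=\E^i\,b(x,z)\widetilde\Pi(x,y,z)
=\int\prod_{j=1}^{n-1}F_{j+1}(g^y\zeta_j)\,d\rho_i(\zeta).
$$
Taking $u(x,y)$ to be the sign of $\lambda_i^\mu(B_y)-\widetilde G_i(y)$,
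we get $\E_{y\in I}|\lambda_i^\mu(B_y)-\widetilde G_i(y)|\leq\eps/2$
whenever $i,|I|\geq M$.

Pass to a further subsequence along which $\rho_i$ converges to some
$\rho$, and let $\widetilde G$ be the corresponding integral against
$\rho$. Then $\um(|G-\widetilde G|)\leq\eps/2$. By Lemma~\ref{integral},
there is a nilsequence $\psi$ with $\um(|G-\psi|)<\eps$. Truncate $\psi$
to $[0,1]$ and apply Lemma~\ref{list}.
\end{proof}

\begin{lem}
\label{positive}
For each $\delta>0$ there is a $\kappa>0$, depending only on $n$ and
$\delta$, such that the following holds. If $\phi\in\A$ takes values in
$[0,1]$ and $\int_B\phi(x_1)\,d\lambda(x_1,\ldots,x_n)>\delta$, then
$\lm(\hat\phi G)\geq\kappa$.
\end{lem}

\begin{proof}
For an interval $I\subseteq\N$, let
$$
Q_i(I)=\E^i\,\E_{y\in I}\,\phi(T^yx)\,b(x,z)\,\Pi(x,y,z).
$$
For fixed $I$, it follows from~\eqref{anchor} that
$Q_i(I)\to\E_{y\in I}\hat\phi(y)G(y)$. So it suffices to prove two
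claims.
\begin{enumerate}
\item[(i)] For a suitable $\kappa$, we have $Q_i([N_i])\geq\kappa$ for
all sufficiently large $i$ in our subsequence.
\item[(ii)] For each $\eps>0$ there is an $M$ such that
$|Q_i(I)-Q_i(I')|\leq4\eps$ whenever $i,|I|,|I'|\geq M$.
\end{enumerate}

For (i), let $d_x(z)=\phi(T^zx)b(x,z)$ for $z\in[N_i]$, and $d_x(z)=0$
otherwise. For large $i$ we have $\E^id_x(z)>\delta$. So with probability
at least $\delta/2$, the point $x$ satisfies
$\sum_zd_x(z)\geq\delta N_i/2$. Let $p=n!$. If $y=z+pu$, then
$jz+y=(j+1)(z+\frac p{j+1}u)$, and so
$$
\phi(T^yx)\geq d_x(z+pu),\quad b(x,z)\geq d_x(z),\quad
f_{j+1}(T^{jz+y}x)\geq d_x\bigl(z+\tfrac p{j+1}u\bigr)
$$
for $1\leq j\leq n-1$. The numbers $0,p,p/2,\ldots,p/n$ are distinct
elements of $\{0,\ldots,p\}$, and $0\leq d_x\leq1$. Hence
$$
\sum_{y,z\in[N_i]}\phi(T^yx)\,b(x,z)\,\Pi(x,y,z)\geq
\sum_{z,u\in\Z}\prod_{j=0}^pd_x(z+ju).
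$$
Now (i) follows from Theorem~\ref{sz}.

For (ii), apply Lemma~\ref{replace} with $\eps$. Define
$\theta^x\in([0,1]^n)^\Z$ by
$$
\theta^x_0(t)=\phi(T^tx),\qquad
\theta^x_j(t)=F_{j+1}(g^t\pi(x))\quad(1\leq j\leq n-1).
$$
Each $\theta^x_j$ is a nilsequence. For $j=0$, this holds because
$\theta^x_0$ is a pointwise limit of shifts of $\hat\phi$. The map
$x\mapsto\theta^x$ sends $\mu$ to an ergodic shift-invariant measure, and
almost every point of such a measure has an orbit dense in its support.
So we can fix one $\theta=\theta^{x_0}$ such that, for almost every $x$,
the sequence $\theta^x$ is a pointwise limit of shifts of $\theta$.

The function
$$
(y,y',z)\mapsto\prod_{j=0}^{n-1}\theta_j(jz+y)\,\theta_j(jz+y')
$$
is a nilsequence on $\Z^3$. By Theorem~\ref{equi}, after increasing $M$,
its averages over all products of intervals of length at least $M$ are
within $\eps^2$ of a single number. Shifting $\theta$ by $t$ only
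translates these products by $(t,t,0)$. So the same estimate, with the
same $M$, holds with $\theta^x$ in place of $\theta$ for almost every
$x$.

Let $A_I(x,z)=\E_{y\in I}\,\phi(T^yx)\widetilde\Pi(x,y,z)
=\E_{y\in I}\prod_{j=0}^{n-1}\theta^x_j(jz+y)$. Expanding the square
gives
$$
\E_{z\in[N_i]}\bigl(A_I(x,z)-A_{I'}(x,z)\bigr)^2\leq4\eps^2
$$
for almost every $x$, provided that $i,|I|,|I'|\geq M$. Thus
$\E^i\,bA_I$ and $\E^i\,bA_{I'}$ differ by at most $2\eps$. By
Lemma~\ref{replace}, they are within $\eps$ of $Q_i(I)$ and $Q_i(I')$
respectively. This proves (ii).
\end{proof}

If we could take $\phi=f_1$ in Lemma~\ref{positive}, we would be done.
But $f_1$ is not in $\A$. The Scott set lets us get around this problem.

\begin{proof}[Proof of Proposition~\ref{progressive}]
Let $\lambda$ be the limit of $\lambda_i^\mu$ along some subsequence, and
let $B=U_1\times\cdots\times U_n$ be a box with $\lambda(B)>0$. Let
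$Y=\{y\in\N:T^ya\in U_1\}$, which is a computable set. Assume for a
contradiction that $\lambda(B_y)=0$ for all $y\in Y$ with $y\geq y_0$.

We first reduce to the ergodic case. Thin out the subsequence so that
$\sum_i\lambda_i^\mu(B_y)<\infty$ for each such $y$. Since $w_i$, $m_i$,
and $N_i$ do not depend on $\mu$, the measure $\lambda_i^\mu$ is the
average of the measures $\lambda_i^\nu$ over the ergodic components $\nu$
of $\mu$. So for almost every $\nu$, we have $\lambda_i^\nu(B_y)\to0$ for
all these $y$. By Fatou's Lemma, $\limsup_i\lambda_i^\nu(B)>0$ for a set
of $\nu$ of positive measure. Replacing $\mu$ by a component with both
properties, and passing to a further subsequence, we may assume that
$\mu$ is ergodic.

We now use the notation of the three lemmas. Let $h$ be the conditional
expectation of $f_1$, under $\mu$, with respect to the $\sigma$-algebra
generated by $\A$. Then $h>0$ almost everywhere on $U_1$.
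By~\eqref{marginal}, the first marginal of $\lambda$ is at most $2\mu$.
Hence
$$
\delta=\frac12\int_Bh(x_1)\,d\lambda>0.
$$
Let $\kappa$ be as in Lemma~\ref{positive}, and fix a positive
$\eps<\min(\delta/2,\kappa/3)$. By the Stone--Weierstrass Theorem, there
is a $\phi\in\A$ with values in $[0,1]$ such that
$\int|\phi-h|\,d\mu\leq\eps$. Then
$\int_B\phi(x_1)\,d\lambda\geq2\delta-2\eps>\delta$, so
$\lm(\hat\phi G)\geq\kappa$.

Take $e$ and $p$ as in Lemma~\ref{nil}. Since $G$ vanishes at almost all
elements of $Y$, there is an $L$ such that, for every interval
$I\subseteq\N$ of length $L$,
\begin{equation}
\label{closed}
\E_{y\in I}\,1_Y(y)\Psi_e(p,y)\leq\eps\qquad\text{and}\qquad
\E_{y\in I}\,\hat\phi(y)\Psi_e(p,y)\geq\kappa-\eps.
\end{equation}
We may take $\eps$ and $\kappa$ to be rational. Fix $e$, $L$, and the
integer parts of the coordinates of $p$. The binary expansions of those
$p$ that satisfy~\eqref{closed} for all $I$ then form a nonempty class
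that is $\Pi^0_1$ relative to a member of $\mathcal S$. This class meets
$\mathcal S$. So~\eqref{closed} also holds with some $\psi_j$ in place of
$\Psi_e(p,\cdot)$.

Let $\chi(x)=x^j(0)$. Then $\chi\in\A$ and $\hat\chi=\psi_j$.
By~\eqref{means}, \eqref{closed}, and the definition of $h$,
$$
\eps\geq\int f_1\chi\,d\mu=\int h\chi\,d\mu\geq\int\phi\chi\,d\mu-\eps
=m(\hat\phi\psi_j)-\eps\geq\kappa-2\eps.
$$
This contradicts the choice of $\eps$.
\end{proof}

The low and cone avoidance basis theorems~\cite{JS}, relativized to
$\emptyset''$, now give the following.

\begin{cor}
Let $c$ be a computable instance of $\HT^{=n}_k$, for any $n\geq2$ and
any $k$.
\begin{enumerate}
\item There is a solution $H$ with
$(H\oplus\emptyset'')'\equiv_T\emptyset'''$. In particular, $H$ is
$\Delta^0_4$, and is not DNC relative to $\emptyset'''$.
\item For each set $C$ that is not $\Delta^0_3$, there is a solution that
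does not compute $C$.
\end{enumerate}
\end{cor}

\section{Consequences for logical strength}

Some computable instance of $\RT^4_2$ has no $\Sigma^0_4$
solution~\cite{J}, so the last corollary has the following consequence.

\begin{cor}
There are no $n$ and $k$ such that $\RT^4_2$ is computably reducible to
$\HT^{=n}_k$.
\end{cor}

Theorem~\ref{lower} yields a separation in $\omega$-models, which answers
(B).

\begin{cor}
There is an $\omega$-model of $\textup{WKL}_0+\RRT^2_2$ in which
$\RT^{\subt}_2$ fails and $\HT^{=n}_2$ fails for every $n\geq2$.
\end{cor}

\begin{proof}
We build $\emptyset=X_0\leq_TX_1\leq_T\cdots$ so that $\Omega$ is random
relative to each $X_i$. For even $i$, let $X_{i+1}=X_i\oplus Z$, where
$Z$ is PA relative to $X_i$ and $\Omega$ is random relative to
$X_i\oplus Z$. Such a $Z$ exists by the basis theorem for preservation of
randomness~\cite{DHMN,RS}: if $R$ is random relative to $X$, then each
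nonempty $\Pi^{0,X}_1$ class has a member $Z$ such that $R$ is random
relative to $X\oplus Z$.

For odd $i$, let $X_{i+1}=X_i\oplus Z$, where $Z$ is random relative to
$X_i'$. By van Lambalgen's Theorem, $\Omega$ is random relative to
$X_{i+1}$. By Csima and Mileti~\cite{CM}, the set $X_{i+1}$ computes a
solution to every $X_i$-computable instance of $\RRT^2_2$.

The sets computable from some $X_i$ therefore form a model of
$\textup{WKL}_0+\RRT^2_2$. This model contains no solution to the
coloring $c_2$ of Theorem~\ref{lower} with $\xi=\Omega$.
\end{proof}

\section{Open Questions}

One case of (C) remains.

\begin{q}
Does every computable instance of $\HT^{=3}_2$ have a $\Sigma^0_3$
solution?
\end{q}

By Theorem~\ref{lower}, the oracle $\emptyset''$ in Theorem~\ref{upper}
cannot be replaced by $\emptyset$ for any $n\geq2$. So that theorem is at
most one jump away from the best bound of its form.

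\begin{q}
Does every degree that is PA relative to $\emptyset'$ solve all
computable instances of $\HT^{=n}_k$, for all $n$ and $k$?
\end{q}

Finally, we do not know whether the third color in
Theorem~\ref{lower}(1) is needed.

\begin{q}
Is there a computable instance of $\HT^{=2}_2$ such that every solution
$H$ is itself DNC relative to $\emptyset'$, and $\Omega$ is not random
relative to $H$?
\end{q}

A negative answer would show that $\HT^{=2}_3$ is not computably
reducible to $\HT^{=2}_2$.

\begin{thebibliography}{99}

\bibitem{BHS} A. R. Blass, J. L. Hirst, and S. G. Simpson, Logical
analysis of some theorems of combinatorics and topological dynamics,
\emph{Contemp. Math.} 65 (1987), 125--156.

\bibitem{CKLZ} L. Carlucci, L. A. Ko{\l}odziejczyk, F. Lepore, and
K. Zdanowski, New bounds on the strength of some restrictions of
Hindman's Theorem, \emph{Computability} 9 (2020), 139--153.

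\bibitem{CDHJSW} B. F. Csima, D. D. Dzhafarov, D. R. Hirschfeldt, C. G.
Jockusch, Jr., R. Solomon, and L. B. Westrick, The reverse mathematics of
Hindman's Theorem for sums of exactly two elements, \emph{Computability}
8 (2019), 253--263.

\bibitem{CM} B. F. Csima and J. R. Mileti, The strength of the rainbow
Ramsey theorem, \emph{J. Symbolic Logic} 74 (2009), 1310--1324.

\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic
Randomness and Complexity}, Springer, 2010.

\bibitem{DHMN} R. Downey, D. R. Hirschfeldt, J. S. Miller, and A. Nies,
Relativizing Chaitin's halting probability, \emph{J. Math. Log.} 5
(2005), 167--192.

\bibitem{HR} D. R. Hirschfeldt and S. C. Reitzes, Thin set versions of
Hindman's Theorem, arXiv:2203.08658.

\bibitem{HK} B. Host and B. Kra, Nonconventional ergodic averages and
nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random
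Graphs}, Wiley, 2000.

\bibitem{J} C. G. Jockusch, Jr., Ramsey's theorem and recursion theory,
\emph{J. Symbolic Logic} 37 (1972), 268--280.

\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, $\Pi^0_1$ classes and
degrees of theories, \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{KMRR} B. Kra, J. Moreira, F. K. Richter, and D. Robertson, The
density finite sums theorem, \emph{Invent. Math.} 243; arXiv:2504.06424.

\bibitem{L1} A. Leibman, Pointwise convergence of ergodic averages for
polynomial actions of $\Z^d$ by translations on a nilmanifold,
\emph{Ergodic Theory Dynam. Systems} 25 (2005), 215--225.

\bibitem{L2} A. Leibman, Nilsequences, null-sequences, and multiple
correlation sequences, \emph{Ergodic Theory Dynam. Systems} 35 (2015),
176--191; numbering as in arXiv:1205.4004.

\bibitem{Liao} Y. Liao, A recursive coloring function without $\Pi^0_3$
solution for Hindman theorem, arXiv:2206.06859.

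\bibitem{LP} L. Liu and L. Patey, Hindman's theorem does not code
$\emptyset^{(\omega)}$ in one application, arXiv:2607.17666.

\bibitem{M} A. I. Mal'cev, On a class of homogeneous spaces, \emph{Izv.
Akad. Nauk SSSR Ser. Mat.} 13 (1949), 9--32.

\bibitem{P} L. Patey, Somewhere over the rainbow Ramsey theorem for
pairs, arXiv:1501.07424.

\bibitem{RS} J. Reimann and T. A. Slaman, Measures and their random
reals, \emph{Trans. Amer. Math. Soc.} 367 (2015), 5081--5097.

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order
Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no $k$
elements in arithmetic progression, \emph{Acta Arith.} 27 (1975),
199--245.

\bibitem{V} P. Varnavides, On certain sets of positive density,
\emph{J. London Math. Soc.} 34 (1959), 358--360.

\end{thebibliography}

\end{document}
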